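\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Op}{Op}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the equality of analytic and algebraic indices]{A short proof of the equality of analytic and algebraic indices for groups of quantized canonical transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savin and Schrohe proved that, for elliptic operators associated with a discrete group of quantized canonical transformations, the analytic and the algebraic index localized at an element of finite order agree. We give a short proof of this theorem. We leave the group representation undeformed and compute modulo families whose trace norm is $O(h^\infty)$. A calculus of semiclassical Fourier integral operators is then unnecessary: both the action on symbols and the localized traces come from the classical formula for the image of a plane wave.
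\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold and $g\mapsto\Phi_g$ a representation of a discrete group $G$ on $L^2(M)$. Finite sums $\sum D_g\Phi_g$ with pseudodifferential coefficients are known as $G$-operators. For representations induced by diffeomorphisms their elliptic theory is well developed, see \cite{AnLe,NSS}. Savin, Schrohe and Sternin \cite{SSS} extended the notion of ellipticity to representations by quantized canonical transformations. The index of a single such transformation had been computed by Epstein and Melrose \cite{EM} and by Leichtnam, Nest and Tsygan \cite{LNT}.

Algebraic index theory \cite{Fed,NT1,NT2,GKN} computes an index in two steps. One first identifies it with the value of a trace on an algebra of formal symbols, and then expresses this value by characteristic classes. For $G$-operators the first step was taken by Savin and Schrohe. To an elliptic semiclassical $G$-symbol $a$ and an element $g$ of finite order they attach a Laurent series $\widetilde\ind_g a$ in $h$. Their main result \cite[Theorem 28]{SS}, see also \cite[Theorem 4.6]{SS2}, says that this series is a constant, namely the analytic index of the quantization of $a$, localized at $g$.

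In this article we give a simpler proof of that result. The argument in \cite{SS} replaces each $\Phi_g$ by a truncated semiclassical Fourier integral operator $\Phi_{g,h,\varepsilon,N}$. These operators no longer form a representation. One therefore has to estimate them in semiclassical Sobolev spaces, prove that they are independent of the phase function, and establish a composition formula and an Egorov theorem for them.

We do not make this replacement. If $b\sim\sum b_j$ is a classical symbol of order zero, then
$$
b(x,\eta/h)\sim\sum h^jb_j(x,\eta)\qquad\text{for }|\eta|\ge\delta>0.
$$
So $\Phi_g$ is already semiclassical on the support of the symbols in question, which vanish near the zero section. Keeping $\Phi_g$, we have no choices to control, and the group law is exact. Moreover, we measure all errors in the trace norm. They then form an ideal which is stable under multiplication by any bounded operator, in particular by $\Phi_g$. The equality of the indices reduces to taking the trace of one commutator.

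Let us indicate what is due to earlier work. The statement, the definitions and the parametrix construction are those of \cite{SS}. Conjugation of dilated symbols by a fixed Fourier integral operator appears in \cite[Theorem 1]{LNT}, and Section~\ref{sec3} follows the computation given there; we add the estimates in the trace norm. The use of stationary phase along a clean fixed point set goes back to \cite{DG} and is also the method of \cite{SS}. Comparing the two indices through the expansion of an operator trace is the approach of \cite{Fed,NT2}. Our contribution is to show that these tools suffice without the calculus of \cite{SS}. No result of \cite{SS} or \cite{LNT} is used in the proofs.

The paper is organized as follows. Section~\ref{sec2} lists the textbook facts we need and derives the plane wave formula. From it we obtain Egorov's theorem in Section~\ref{sec3} and the trace asymptotics in Section~\ref{sec4}. In Section~\ref{sec5} we define the two indices and prove their equality (Theorem~\ref{main}). Section~\ref{sec6} is not needed for that proof. It verifies that our definitions give the same objects as those in \cite{SS}, so that Theorem~\ref{main} is the theorem of Savin and Schrohe in full.

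\section{Semiclassical Operators and Plane Waves}\label{sec2}

\paragraph{\bf Negligible families.}
Let $M$ be a closed Riemannian manifold of dimension $n$, and let $T^*_0M$ be its cotangent bundle without the zero section. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator norm and the trace norm on $L^2(M)$. The parameter $h$ runs over $(0,1]$.

A family $T_h$ is {\em negligible} if $\|T_h\|_1=O(h^N)$ for every $N$. We write $T_h\equiv T'_h$ if the difference is negligible. This relation is preserved under multiplication by uniformly bounded families. For an operator $T$ with kernel $K$ and the nonnegative Laplacian $\Delta$ we have
\begin{equation}\label{kernel}
\|T\|_1\le\|(1+\Delta)^{-n}\|_1\,\|(1+\Delta)^nT\|\le \mathrm{const}\,\|K\|_{C^{2n}(M\times M)}.
\end{equation}

\paragraph{\bf Semiclassical symbols.}
Let $S^m=S^m_{1,0}$, and let $\mathbb A$ be the algebra of semiclassical symbols on $M$ with the star product $*$. In a chart, an element of $\mathbb A$ is a formal series $a=\sum_{j\ge0}h^ja_j(x,\xi)$ with $a_j\in S^{-j}$. Its first nonzero coefficient is a globally defined function on $T^*M$. We use the ideals
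\begin{align*}
\mathbb A_N&=\{a\mid a_j=0\text{ for }j<N\},\\
\mathbb A^m&=\{a\mid a_j\in S^m\text{ for all }j\},\qquad m\le0,\\
\mathbb A'&=\{a\mid\text{each }a_j\text{ vanishes near the zero section}\}.
\end{align*}
Note that $\mathbb A^m*\mathbb A^{m'}\subset\mathbb A^{m+m'}$ and $\mathbb A_N\subset\mathbb A^{-N}$.

By an {\em amplitude of order $m$} we mean a function $p(z,\eta,h)$ which vanishes for $|\eta|\le\delta$, with $\delta>0$ independent of $h$, and has an expansion $p\sim\sum h^jp_j$ with $p_j\in S^{m-j}$. The latter means that $h^{-N}(p-\sum_{j<N}h^jp_j)$ is bounded in $S^{m-N}$ for every $N$, locally uniformly in $z$.

The quantization $\Op_h(a)$ is defined in the usual way, using an asymptotic sum of the series which is smooth in $h$, a partition of unity, and the local kernels $(2\pi h)^{-n}\int e^{\frac ih(x-x')\xi}a\,d\xi$. We take $\Op_h(1)=1$. The following properties are standard, see \cite[Chapters 4, 9, 14]{Zw} and \cite[Appendix E]{DZ}.
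\begin{itemize}
\item[(P1)] $\Op_h(a)$ is uniformly bounded and norm continuous in $h>0$. Up to negligible families it is independent of the choices, and
$$\Op_h(a)\Op_h(b)\equiv\Op_h(a*b),\qquad \Op_h(a)^*\equiv\Op_h(a^*).$$
The first $N$ coefficients of $a^*$ vanish on every open set on which those of $a$ vanish.
\item[(P2)] $\|\Op_h(a)\|=O(h^N)$ if and only if $a\in\mathbb A_N$. In this case $\|\Op_h(a)\|_1=O(h^{N-n})$, provided $N>n$. If $a\in\mathbb A^m$ with $m<-n$, then $\Op_h(a)$ is of trace class.
\item[(P3)] Let $p(x,x',\xi,h)$ be an amplitude of order $m\le0$, compactly supported in $x,x'$ within a chart. Then the operator with kernel $(2\pi h)^{-n}\int e^{\frac ih(x-x')\xi}p\,d\xi$ is $\equiv\Op_h(c)$, where $c\in\mathbb A'$, $c_k\in S^{m-k}$ and $c_0(x,\xi)=p_0(x,x,\xi)$.
\end{itemize}

\begin{lemma}\label{scaling}
\begin{enumerate}
\item Let $b(z,\eta)\sim\sum b_j$ be a classical symbol of order zero and $p$ an amplitude of order $m$. Then $b(z,\eta/h)p(z,\eta,h)$ is an amplitude of order $m$ with expansion $\sum h^{j+k}b_jp_k$.
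\item Let $\phi(x,y,\eta)$ be real, smooth for $\eta\in\mathbb R^n\setminus0$ and homogeneous of degree one. Let $p(x,y,\eta,h)$ be an amplitude of order $-N<-3n$, compactly supported in $x,y$. Then the operator with kernel $h^{N-n}\int e^{\frac ih\phi}p\,d\eta$ has trace norm $O(h^{N-3n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The remainder $r=b-\sum_{j<N}b_j$ satisfies $|\partial_z^\beta\partial_\eta^\alpha r|\le c_{\alpha\beta}|\eta|^{-N-|\alpha|}$ for $|\eta|\ge\delta$. Then $h^{-N}r(z,\eta/h)$ satisfies the same estimates, while $b_j(z,\eta/h)=h^jb_j(z,\eta)$.

2. Each derivative in $x$ or $y$ costs a factor $O(|\eta|/h)$. Now apply \eqref{kernel}.
\end{proof}

\paragraph{\bf Quantized canonical transformations.}
Let $C:T_0^*M\to T_0^*M$ be a homogeneous canonical transformation. A {\em quantized canonical transformation} associated with $C$ is a classical Fourier integral operator $\Phi$ of order zero whose canonical relation is the graph of $C$. Its kernel is a smooth function plus finitely many integrals
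\begin{equation}\label{fio}
\int e^{i\varphi(x,y,\theta)}b(x,y,\theta)\,d\theta,\qquad\theta\in\mathbb R^d.
\end{equation}
Here $b$ is a classical symbol of order $(n-d)/2$ vanishing for small $\theta$, and $\varphi$ is a nondegenerate phase function with $C(y,-\partial_y\varphi)=(x,\partial_x\varphi)$ wherever $\partial_\theta\varphi=0$. Adjoints and products of such operators are of the same kind \cite[Section 25.2]{HIV}. We need three further classical facts, none of which involves $h$.
\begin{itemize}
\item[(F1)] For $b\in S^{(n-d)/2-k}$, the kernel \eqref{fio} defines an operator $L^2\to H^k$ whose norm is bounded by a seminorm of $b$ \cite[Corollary 25.3.2]{HIV}.
\item[(F2)] If $\Phi^{-1}$ is a quantized canonical transformation too, and $P$ is a classical pseudodifferential operator, then so is $\Phi P\Phi^{-1}$, with principal symbol $\sigma(P)\circ C^{-1}$ \cite[Theorem 25.3.5]{HIV}.
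\item[(F3)] Let $(x_0,\xi_0)=C(y_0,\eta_0)$. There are coordinates $y$ near $y_0$ such that, for any coordinates $x$ near $x_0$, the graph of $C$ is locally given by a function $S(x,\eta)$, homogeneous of degree one:
\begin{equation}\label{gen}
C(\partial_\eta S,\eta)=(x,\partial_xS),\qquad\det\partial_x\partial_\eta S\ne0.
\end{equation}
If the wave front set of the kernel of $\Phi$ lies in a sufficiently small conic neighborhood of this point of the graph, then the kernel equals
\begin{equation}\label{normal}
(2\pi)^{-n}\int e^{i(S(x,\eta)-y\eta)}b(x,\eta)\,d\eta
\end{equation}
up to a smooth function. Here $b$ is classical of order zero and supported in a small conic neighborhood of $(x_0,\eta_0)$ \cite[Proposition 25.3.3]{HIV}.
\end{itemize}

\paragraph{\bf The plane wave formula.}
In the situation of (F3), write
\begin{equation}\label{Xi}
S(x,\eta)-S(x',\eta)=(x-x')\,\Xi(x,x',\eta),\qquad\Xi=\int_0^1\partial_xS(x'+t(x-x'),\eta)\,dt.
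\end{equation}
Choose a ball $U$ around $x_0$ and a convex open cone $V$ around $\eta_0$ so small that $\partial_\eta\Xi$ is close to the invertible matrix $\partial_\eta\partial_xS(x_0,\eta_0)$ on $U\times U\times V$. Then $\eta\mapsto\Xi(x,x',\eta)$ is a homogeneous diffeomorphism of $V$ onto its image. Next take $\psi\in C_c^\infty$, equal to $1$ in a neighborhood $W$ of $y_0$. If $x_0=y_0$, we use the same coordinates for $x$ and $y$. Otherwise we take $U$ and $\supp\psi$ disjoint.

\begin{lemma}\label{wave}
If $\supp\psi$ and $V$ are sufficiently small, then every quantized canonical transformation $\Phi$ associated with $C$ satisfies
\begin{equation}\label{pw}
\Phi\bigl(\psi(y)e^{iy\eta}\bigr)(x)=e^{iS(x,\eta)}b(x,\eta)+s(x,\eta),\qquad x\in M,\ \eta\in V.
\end{equation}
Here $b$ is a classical symbol of order zero, supported in a compact subset of $U$ with respect to $x$, and $s$ is rapidly decreasing in $\eta$ together with its $x$-derivatives.
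\end{lemma}

\begin{proof}
Let $\omega(\eta)$ be a classical symbol of order zero, supported in a narrow cone and equal to $1$ for $\eta\in V$, $|\eta|\ge1$. By (F3), the kernel of $\Phi\,\psi\,\omega(D)$ differs from \eqref{normal} by a smooth function on $M\times\mathbb R^n$. This function is a Schwartz function in $y$, since both kernels decay rapidly with all derivatives as $y\to\infty$. Applying both operators to $e^{iy\eta}$ gives \eqref{pw}.
\end{proof}

\paragraph{\bf Elementary families.}
Keep these data. Let $p\in S^m$, $m\le0$, vanish for small $\eta$ and be supported in a subcone of $W\times V$ with compact base. The operators $P_h$ with kernel
$$
(2\pi h)^{-n}\,\psi(y)\int e^{\frac ih(y-y')\eta}p(y',\eta)\,d\eta
$$
form an {\em elementary family of order $m$}. Such an operator is a superposition of the plane waves in Lemma~\ref{wave}, with frequencies $\eta/h$. Applying $\Phi$ under the integral sign, we find that $\Phi P_h$ has the kernel
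\begin{equation}\label{basic}
(2\pi h)^{-n}\int e^{\frac ih(S(x,\eta)-y\eta)}\,b(x,\eta/h)\,p(y,\eta)\,d\eta
\end{equation}
up to a term which is $O(h^\infty)$ in $C^\infty(M\times M)$. Indeed, $s(x,\eta/h)=O((h/|\eta|)^\infty)$ on the support of $p$. The next two sections rest on \eqref{basic} and the following decomposition.

\begin{lemma}\label{decomp}
Let $a\in\mathbb A'\cap\mathbb A^m$. There are finite sums $P_h^{(j)}$, $j\ge0$, of elementary families of order $\min(m,-j)$ such that, for every $N$,
$$
\Op_h(a)\equiv\sum_{j<N}h^jP_h^{(j)}+\Op_h(a^{(N)}),\qquad a^{(N)}\in\mathbb A'\cap\mathbb A^m\cap\mathbb A_N.
$$
The leading symbol of $P_h^{(0)}$ is $a_0$.
\end{lemma}

\begin{proof}
Cover $T_0^*M$ by finitely many cones $W\times V$ and choose a subordinate partition of unity, homogeneous of degree zero. Put $a^{(0)}=a$. Given $a^{(N)}$, split its coefficient at $h^N$ by this partition, and let $P_h^{(N)}$ be the sum of the corresponding elementary families. By (P3), subtracting $h^NP_h^{(N)}$ leaves a symbol $a^{(N+1)}$ of the required form.
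\end{proof}

\section{Egorov's Theorem in the Trace Norm}\label{sec3}

\begin{theorem}\label{egorov}
Let $\Phi$ and $\Phi^{-1}$ be quantized canonical transformations associated with $C$ and $C^{-1}$. For each $a\in\mathbb A'$ there is a unique $c\in\mathbb A'$ with
$$
\Phi\Op_h(a)\Phi^{-1}\equiv\Op_h(c).
$$
Its leading symbol is $a_0\circ C^{-1}$. If $a\in\mathbb A^m$, then $c\in\mathbb A^m$.
\end{theorem}

\begin{proof}
Uniqueness follows from (P2). In Steps 1 and 2, which follow \cite[proof of Theorem 1]{LNT}, we treat an elementary family $P_h$ of order $m$.

1. For an amplitude $f(x,y,\eta,h)$ with $y\in\mathbb R^n$, supported with respect to $(x,\eta)$ in a subcone of $U\times V$ with compact base, let $I(f)$ be the operator with kernel
$$
(2\pi h)^{-n}\,\psi(y)\int e^{\frac ih(S(x,\eta)-y\eta)}f\,d\eta.
$$
By \eqref{basic} and Lemma~\ref{scaling}(1), $\Phi P_h\equiv I(f)$ for the amplitude $f=b(x,\eta/h)p(y,\eta)$ of order $m$. We remove its dependence on $y$. Taylor's formula gives
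$$
f=f|_{y=\partial_\eta S}+(y-\partial_\eta S)\cdot f',\qquad f'=\int_0^1(\partial_yf)\bigl(x,\partial_\eta S+t(y-\partial_\eta S),\eta,h\bigr)\,dt.
$$
Since $\partial_\eta S$ is homogeneous of degree zero, $f|_{y=\partial_\eta S}$ and $f'$ are amplitudes of order $m$. The factor $y-\partial_\eta S$ is produced by applying $ih\partial_\eta$ to the exponential. Integration by parts therefore yields
$$
I(f)=I\bigl(f|_{y=\partial_\eta S}\bigr)+h\,I(-i\operatorname{div}_\eta f'),
$$
and the last amplitude has order $m-1$. We iterate and sum the $y$-independent terms asymptotically. This gives an amplitude $q(x,\eta,h)$ of order $m$, with leading term $b_0(x,\eta)p(\partial_\eta S,\eta)$, such that for every $N$ we have $I(f)-I(q)=h^NI(f_N)$ with $f_N$ of order $m-N$. By Lemma~\ref{scaling}(2), $\Phi P_h\equiv I(q)$.

2. The operator $I(q)$ depends on its argument only through the scalar products with $\psi e^{iy\eta/h}$. To compute $I(q)\Phi^{-1}$ we thus apply Lemma~\ref{wave} to $(\Phi^{-1})^*$, which is associated with $C$. Call the resulting symbol $b'$; we absorb in it the smooth densities occurring in the scalar product. Up to a negligible family, $\Phi P_h\Phi^{-1}$ then has the kernel
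$$
(2\pi h)^{-n}\int e^{\frac ih(S(x,\eta)-S(x',\eta))}\,q(x,\eta,h)\,\overline{b'(x',\eta/h)}\,d\eta.
$$
By Lemma~\ref{scaling}(1), $q\,\overline{b'}$ is an amplitude of order $m$. Kuranishi's substitution $\xi=\Xi(x,x',\eta)$, see \eqref{Xi}, is homogeneous and hence preserves this property. It turns the phase into $(x-x')\xi$. By (P3),
$$
\Phi P_h\Phi^{-1}\equiv\Op_h(c),\qquad c\in\mathbb A',\quad c_k\in S^{m-k}.
$$
For $x'=x$ we have $\xi=\partial_xS$, so that $(\partial_\eta S,\eta)=C^{-1}(x,\xi)$. Hence $c_0=\mu\cdot(p\circ C^{-1})$, where $\mu=b_0\overline{b_0'}\,|\det\partial_x\partial_\eta S|^{-1}$ is homogeneous of degree zero and independent of $p$. For $h=1$ and classical $p$, the same computation gives the principal symbol of $\Phi P_1\Phi^{-1}$. So $\mu=1$ on $C(W\times V)$ by (F2).

3. For general $a$, use Lemma~\ref{decomp} and write $\Phi P_h^{(j)}\Phi^{-1}\equiv\Op_h(c^{(j)})$. Put $c=\sum_jh^jc^{(j)}$. Each coefficient of $c$ is a finite sum, so $c\in\mathbb A'$, and $c$ has the asserted order and leading symbol. By (P2), $\Phi\Op_h(a)\Phi^{-1}-\Op_h(c)$ has trace norm $O(h^{N-n})$ for every $N>n$.
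\end{proof}

\section{Trace Asymptotics for Transformations of Finite Order}\label{sec4}

Suppose that $C$ has finite order, and let $Z\subset T_0^*M$ be its fixed point set. Since $C$ is an isometry for an averaged metric, $Z$ is a submanifold and
\begin{equation}\label{clean}
TZ=\ker(dC-1).
\end{equation}
At a fixed point, $dC$ is symplectic and of finite order. The tangent space of $T^*_0M$ is therefore the direct sum of $\ker(dC-1)$ and its symplectic complement $\im(dC-1)$. So all components of $Z$ have even dimension. Denote the largest of these dimensions by $2\nu$, and put $\nu=0$ if $Z$ is empty.

\begin{theorem}\label{trace}
Let $\Phi$ be a quantized canonical transformation associated with $C$, and let $a\in\mathbb A'\cap\mathbb A^m$ with $m<-n$. Then
$$
\Tr\bigl(\Op_h(a)\Phi\bigr)\sim h^{-\nu}\sum_{j\ge0}\alpha_jh^j\qquad\text{as }h\to0.
$$
Each $\alpha_j$ is an integral over $Z$ of an expression in finitely many derivatives of the coefficients of $a$ and of the phases and amplitudes of $\Phi$.
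\end{theorem}

\begin{proof}
1. By Lemma~\ref{decomp} and (P2), it suffices to expand $\Tr(P_h\Phi)=\Tr(\Phi P_h)$ for an elementary family of order $m$. Up to $O(h^\infty)$, this trace is the integral of \eqref{basic} over the diagonal. The integral vanishes if $U$ and $\supp\psi$ are disjoint. Otherwise $x$ and $y$ are the same coordinates. Replacing $b(x,\eta/h)$ by $\sum_{k<N}h^kb_k$ changes the integral by $O(h^{N-n})$, by Lemma~\ref{scaling}(1). So it remains to expand
$$
J(h)=h^{-n}\iint e^{\frac ih\phi(x,\eta)}f(x,\eta)\,dx\,d\eta,\qquad\phi=S(x,\eta)-x\eta,
$$
where $f=b_kp\in S^m$ vanishes for $|\eta|\le\delta$.

2. The map $\kappa(x,\eta)=(\partial_\eta S,\eta)$ is a local diffeomorphism. By \eqref{gen},
$$
C\circ\kappa-\kappa=(-\partial_\eta\phi,\partial_x\phi).
$$
Hence the critical set of $\phi$ is $\kappa^{-1}(Z)$, and $\kappa$ is the identity there. Differentiating this formula and using \eqref{clean}, we see that the kernel of the Hessian of $\phi$ is the tangent space of the critical set. Moreover, $\phi=\eta\cdot\partial_\eta\phi=0$ on that set. The stationary phase formula in the transversal variables \cite[Theorems 7.7.5, 7.7.6]{HI} now gives
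\begin{equation}\label{sp}
\lambda^n\iint e^{i\lambda\phi}F\,dx\,d\eta=\sum_{j<N}\lambda^{\nu-j}u_j(F)+O(\lambda^{\nu-N}),\qquad\lambda\ge\delta/2,
\end{equation}
uniformly for $F$ in bounded subsets of $C_c^\infty(U\times V)$. Here $u_j(F)$ is the integral over $Z$ of a differential operator applied to $F$. Only integer powers occur, because the components of $Z$ have even dimension.

3. Choose $\rho\in C_c^\infty(1,2)$ with $\int\rho(t)\,dt/t=1$ and put $f_t(x,\eta)=\rho(|\eta|)f(x,t\eta)$. Then $f_t=0$ for $t\le\delta/2$, and the functions $t^{-m}f_t$ form a bounded subset of $C_c^\infty(U\times V)$. Inserting $1=\int\rho(|\eta|/t)\,dt/t$ into $J(h)$ and rescaling $\eta$, we get from \eqref{sp} with $\lambda=t/h$
\begin{align*}
J(h)&=\int_{\delta/2}^\infty\Bigl(\frac th\Bigr)^n\iint e^{\frac{it}h\phi}f_t\,dx\,d\eta\,\frac{dt}t\\
&=\sum_{j<N}h^{j-\nu}\int_{\delta/2}^\infty t^{\nu-j}u_j(f_t)\,\frac{dt}t+O\Bigl(h^{N-\nu}\int_{\delta/2}^\infty t^{\nu-N+m}\,\frac{dt}t\Bigr).
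\end{align*}
All integrals converge, since $u_j(f_t)=O(t^m)$ and $\nu+m\le n+m<0$. As $Z$ is conic, undoing the rescaling expresses the coefficients as integrals over $Z$.
\end{proof}

\section{Application to Localized Indices of $G$-operators}\label{sec5}

Let $G$ be a discrete group and $g\mapsto\Phi_g$ a representation of $G$ by quantized canonical transformations. The associated maps $C_g$ form an action of $G$ on $T^*_0M$. We denote the conjugacy class of $g$ by $\langle g\rangle$.

\paragraph{\bf Localized analytic indices.}
Let $\mathcal E$ be the Banach algebra of formal sums $\sum_{l\in G}T_l\otimes l$ with $\sum\|T_l\|<\infty$, where $(T\otimes k)(T'\otimes l)=TT'\otimes kl$. Let $\mathcal J\subset\mathcal E$ be the Banach ideal of sums with $\sum\|T_l\|_1<\infty$. The functional
$$
\Tr_g\Bigl(\sum_lT_l\otimes l\Bigr)=\sum_{l\in\langle g\rangle}\Tr T_l
$$
is continuous on $\mathcal J$. Since $kl$ and $lk$ are conjugate, $\Tr_g[X,Y]=0$ for $X\in\mathcal J$, $Y\in\mathcal E$.

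We identify a $G$-operator $\sum D_l\Phi_l$, whose coefficients are part of the data, with $\sum D_l\Phi_l\otimes l\in\mathcal E$. This identification respects products.

\begin{definition}
Suppose that $D\in\mathcal E$ has an {\em almost inverse} $R\in\mathcal E$, that is, $1-RD$ and $1-DR$ lie in $\mathcal J$. The {\em analytic index of $D$ localized at $g$} is
$$
\ind_gD=\Tr_g(1-RD)-\Tr_g(1-DR)=\Tr_g[D,R].
$$
\end{definition}

Two almost inverses differ by an element of $\mathcal J$, so the choice of $R$ does not matter. In \cite{SS}, $R$ is a $G$-operator inverting $D$ up to terms of order less than $-n$, which is a special case.

\begin{lemma}\label{stable}
Let $R$ be an almost inverse of $D$, and let $K\in\mathcal E$. Suppose that $\|K\|\,\|R\|<1$, or that $K$ is a finite sum with compact coefficients. Then $D+K$ has an almost inverse and $\ind_g(D+K)=\ind_gD$.
\end{lemma}

\begin{proof}
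Put $X=1-RD$ and $Y=1-DR$, so that $XR=RY$. In the first case, $R'=(1+RK)^{-1}R=R(1+KR)^{-1}$ satisfies
$$
1-R'(D+K)=\sum_{k\ge0}(-RK)^kX,\qquad1-(D+K)R'=\sum_{k\ge0}Y(-KR)^k,
$$
with convergence in $\mathcal J$. The terms with $k\ge1$ cancel in the index, because
$$
\Tr_g\bigl((RK)^kX\bigr)=\Tr_g\bigl(K(RK)^{k-1}XR\bigr)=\Tr_g\bigl((KR)^kY\bigr).
$$
In the second case write $K=K'+K''$ with $K'\in\mathcal J$ and $\|K''\|\,\|R\|<1$. Adding $K'$ changes neither the almost inverse nor the index, and the first case applies to $K''$.
\end{proof}

\paragraph{\bf Semiclassical $G$-symbols.}
By Theorem~\ref{egorov}, the formula
\begin{equation}\label{action}
\Op_h(\beta_g(a))\equiv\Phi_g\Op_h(a)\Phi_g^{-1}
\end{equation}
defines maps $\beta_g$ of $\mathbb C+\mathbb A'$ to itself, with $\beta_g(1)=1$. Uniqueness of the symbol shows that they form an action of $G$ by automorphisms.

These maps preserve orders. On $\mathbb A'$ this is part of Theorem~\ref{egorov}. For $a\in(\mathbb C+\mathbb A')\cap\mathbb A^m$, take $\zeta\in\mathbb A'$ such that all coefficients of $1-\zeta$ are compactly supported in $\xi$. Then
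$$
\beta_g(a)=(1-\zeta)*\beta_g(a)+\beta_g\bigl(\beta_{g^{-1}}(\zeta)*a\bigr)\in\mathbb A^m.
$$

Let $\mathbb B$ be the algebraic crossed product $\mathbb A'\rtimes G$ with a unit adjoined. Its elements are finite collections $a=\{a_l\}_{l\in G}$ with $a_e\in\mathbb C+\mathbb A'$ and $a_l\in\mathbb A'$ for $l\ne e$. The product is $(a*b)_l=\sum_{kk'=l}a_k*\beta_k(b_{k'})$. Let $\mathbb B_N$ be the ideal of collections with all $a_l\in\mathbb A^{-N}$. Then $\mathbb B_N*\mathbb B_{N'}\subset\mathbb B_{N+N'}$. We quantize by
$$
Q_h(a)=\sum_l\Op_h(a_l)\Phi_l\otimes l\in\mathcal E.
$$
By \eqref{action}, (P1) and the identity $\Phi_k\Phi_l=\Phi_{kl}$,
\begin{equation}\label{mult}
\|Q_h(a)Q_h(b)-Q_h(a*b)\|_{\mathcal J}=O(h^\infty).
\end{equation}
By (P2), $Q_h$ maps $\mathbb B_{n+1}$ into $\mathcal J$.

\paragraph{\bf Localized algebraic indices.}
Leading symbols multiply in the crossed product defined by the action $f\mapsto f\circ C_g^{-1}$, see Theorem~\ref{egorov}. An element $a\in\mathbb B$ is {\em elliptic} if its leading symbol is invertible there modulo symbols of order $-1$. Lift such an inverse to $r_0\in\mathbb B$. Then $w=1-a*r_0$ and $w'=1-r_0*a$ belong to $\mathbb B_1$, and $r=r_0*(1+w+\dots+w^{N-1})$ satisfies $1-a*r=w^N$ and $1-r*a=(w')^N$. Thus for every $N$ there is an $r\in\mathbb B$ with
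\begin{equation}\label{param}
1-a*r,\quad1-r*a\ \in\ \mathbb B_N.
\end{equation}
The commutator $[a,r]$ then lies in $\mathbb B_N$. It also lies in $\mathbb A'\rtimes G$, since the scalar parts cancel.

Now let $g$ have finite order. The maps $C_l$, $l\in\langle g\rangle$, are conjugate to $C_g$. So they have finite order, and their fixed point sets have the same dimension $2\nu$. For $c\in(\mathbb A'\rtimes G)\cap\mathbb B_{n+1}$, Theorem~\ref{trace} allows us to define
$$
\tau_g(c)\in h^{-\nu}\mathbb C[[h]]\quad\text{as the asymptotic expansion of}\quad\Tr_gQ_h(c).
$$
By \eqref{mult}, $\tau_g(a*c)=\tau_g(c*a)$ for all $a\in\mathbb B$.

\begin{definition}
Let $a\in\mathbb B$ be elliptic, and let $r$ satisfy \eqref{param} for some $N>n$. The {\em algebraic index of $a$ localized at $g$} is
$$
\widetilde\ind_ga=\tau_g[a,r]\in h^{-\nu}\mathbb C[[h]].
$$
\end{definition}

\paragraph{\bf Equality of the indices.}

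\begin{theorem}[Savin and Schrohe]\label{main}
Let $a\in\mathbb B$ be elliptic and $g\in G$ of finite order. Then $\ind_gQ_h(a)$ is defined and independent of $h$, and
$$
\widetilde\ind_ga=\ind_gQ_h(a).
$$
In particular, the series $\widetilde\ind_ga$ does not depend on $r$, and its coefficients at all nonzero powers of $h$ vanish.
\end{theorem}

\begin{proof}
By \eqref{mult} and \eqref{param}, $Q_h(r)$ is an almost inverse of $Q_h(a)$ for each $h$. The map $h\mapsto Q_h(a)\in\mathcal E$ is continuous by (P1), so $\ind_gQ_h(a)$ is constant by Lemma~\ref{stable}. Using \eqref{mult} once more, we obtain
\begin{equation}\label{final}
\ind_gQ_h(a)=\Tr_g[Q_h(a),Q_h(r)]=\Tr_gQ_h([a,r])+O(h^\infty).
\end{equation}
The left hand side is a constant, and the expansion of the right hand side is $\tau_g[a,r]$.
\end{proof}

\begin{remark}
The order of $g$ was used only to define $\tau_g$ on arbitrary symbols. Formula \eqref{final} holds for every $g\in G$. Summed over all conjugacy classes, it gives the Fredholm index of $\sum\Op_h(a_l)\Phi_l$.
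\end{remark}

\section{Comparison with the Original Definitions}\label{sec6}

\paragraph{\bf Truncated transformations.}
The definitions in \cite{SS} use operators $\Phi_{h,\varepsilon,N}$ in place of $\Phi$. To obtain them, one drops the smooth part of the kernel of $\Phi$ and replaces the amplitude $b\sim\sum b_j$ in each integral \eqref{fio} by
$$
\chi(x,y,h\theta)\sum_{j<N}b_j(x,y,\theta).
$$
Here $\chi$ is smooth, equals $0$ for small $\theta$ and $1$ for large $\theta$, and equals $1$ near all points where $\partial_\theta\varphi=0$ and $|\partial_y\varphi|\ge\varepsilon$. The next statement holds for every choice of the phases, the amplitudes and $\chi$.

\begin{proposition}\label{compare}
For $N\ge1$, the operators $E_h=\Phi-\Phi_{h,\varepsilon,N}$ are compact and uniformly bounded. If the first $N$ coefficients of $a\in\mathbb A'$ vanish on $\{|\xi|<2\varepsilon\}$, then
$$
\|E_h\Op_h(a)\|=O(h^N),\qquad\|E_h\Op_h(a)\|_1=O(h^{N-n-1})\quad\text{if }N>n.
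$$
If they vanish on $C\{0<|\xi|<2\varepsilon\}$, the same estimates hold for $\Op_h(a)E_h$.
\end{proposition}

\begin{proof}
1. Write $E_h=X_h+Y_h$. Here $X_h$ has the amplitudes $\chi(x,y,h\theta)(b-\sum_{j<N}b_j)$, while $Y_h$ has the amplitudes $(1-\chi(x,y,h\theta))b$ and contains the smooth part of $\Phi$. Note that $\chi(x,y,h\theta)$ is bounded in $S^0$. So $Y_h$ is uniformly bounded by (F1), and it is smoothing for each $h$.

The amplitudes of $X_h$ are bounded in $S^{(n-d)/2-N}$ and vanish for $|\theta|\le\mathrm{const}/h$. Hence they are $O(h^{N-k})$ in $S^{(n-d)/2-k}$ for $0\le k\le N$. By (F1) with $k=0$, $k=1$ and $k=n+1$, we get $\|X_h\|=O(h^N)$, compactness of $X_h$, and $\|X_h\|_1=O(h^{N-n-1})$ for $N>n$.

2. Consider $Y_h\Op_h(a)$. By (P2), the terms of $a$ with $j\ge N$ satisfy the required estimates. We show that the others give negligible families. By \eqref{kernel} it suffices to prove that
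$$
Y_h\bigl(f(y,\eta)e^{iy\eta/h}\bigr)=O\bigl((h/|\eta|)^\infty\bigr)\quad\text{in }C^\infty(M),
$$
whenever $f\in S^0$ is compactly supported in $y$ and vanishes for $|\eta|<2\varepsilon$. For the smooth part of $\Phi$ this is clear. The remaining terms are
$$
h^{-d}\iint e^{\frac ih(\varphi(x,y,\theta)+y\eta)}\,(1-\chi(x,y,\theta))\,b(x,y,\theta/h)\,f(y,\eta)\,dy\,d\theta,
$$
where $\theta$ ranges over a bounded set. The derivatives of $b(x,y,\theta/h)$ in $x,y$ are bounded by a fixed power of $h^{-1}$. Away from $\theta=0$, so are the derivatives in all variables.

Split the integral by a cut-off function of $|\theta|/|\eta|$. Where this ratio is small, $|\partial_y\varphi+\eta|\ge|\eta|/2$, and we integrate by parts in $y$. On the rest of the support, $(\theta,\eta)$ stays in a compact set with $\theta\ne0$, and the phase has no critical points in $(y,\theta)$. Indeed, at such a point $\partial_\theta\varphi=0$ and $(y,-\partial_y\varphi)=(y,\eta)\in\supp f$, so that $\chi=1$ nearby. Integration by parts in $(y,\theta)$ gives the claim.

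3. For $\Op_h(a)Y_h$, apply Step 2 to the adjoint, which is $\equiv Y_h^*\Op_h(a^*)$. The roles of $x$ and $y$ are now interchanged, and a critical point satisfies $C(y,-\partial_y\varphi)=(x,\partial_x\varphi)\in\supp f$. By the assumption on $a$, this again implies $|\partial_y\varphi|\ge2\varepsilon$, so that $\chi=1$ nearby.
\end{proof}

\paragraph{\bf The two formulations agree.}
The operators $\Phi_{g,h,\varepsilon,N}$ enter three definitions in \cite{SS}. In the first two, $\varepsilon$ is chosen there so that the support conditions of Proposition~\ref{compare} hold.

1. The action of $g$ on $a\in\mathbb A'$ is defined, modulo $\mathbb A_N$, as the symbol of $\Phi_{g,h,\varepsilon,N}\Op_h(a)\Phi_{g^{-1},h,\varepsilon,N}$, with errors whose norm is $O(h^N)$. By Proposition~\ref{compare}, this product differs from $\Op_h(\beta_g(a))$ by $O(h^N)$ in norm. By (P2) the action is $\beta_g$. So the algebra $\mathbb B$ and its elliptic elements are the same as ours.

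2. The localized trace of $c$ is defined as the limit for $N\to\infty$ of the truncated expansions of $\sum_{l\in\langle g\rangle}\Tr(\Op_h(c_l)\Phi_{l,h,\varepsilon,N})$. This function differs from $\Tr_gQ_h(c)$ by $O(h^{N-n-1})$, so the limit is our $\tau_g(c)$. The algebraic index is then defined as the limit of $\tau_g[a,r]$ modulo $h^{N-n}$, with $r$ as in \eqref{param}. By Theorem~\ref{main}, $\tau_g[a,r]$ equals $\widetilde\ind_ga$ for every $N>n$.

3. The analytic index is that of the $G$-operator $\sum_l\Op_h(a_l)\Phi_{l,h,\varepsilon,N}$. Its components differ from those of $Q_h(a)$ by compact operators. By Lemma~\ref{stable}, its localized index is $\ind_gQ_h(a)$.

Thus Theorem~\ref{main} proves \cite[Theorem 28]{SS} with the original definitions and hypotheses.

\end{document}
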